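\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\TeV}{\,\mathrm{TeV}}
\newcommand{\GS}{\mathrm{GS}}

\begin{document}

\begin{center}
{\Large\bf Exact Bounds on Dark Matter Detection\\[2mm]
in Heterotic Orbifold Models}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a lower bound on the tree-level Higgs coupling of the lightest
neutralino. It holds for arbitrary complex gaugino masses, to all orders in
electroweak mixing, whenever $m_\chi>|\mu|\sin2\beta$. The bound is attained,
and the condition cannot be relaxed. We apply it to heterotic orbifolds. For
heavy gauginos of mass $M$, dilaton domination has a floor of order $m_Z^2/M$,
while moduli domination can reach the absolute floor, of order
$m_Z^2m_\chi/M^2$. In the dilaton case, with $\tan\beta\ge5$ and real $\mu$,
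the LZ limit forces neutralino dark matter between $300$ and $1500$ GeV to be
less than $8\%$ or more than $99.7\%$ higgsino. A $1.1$ TeV higgsino then needs
$m_{3/2}>19$ TeV for any hidden sector, and $m_{3/2}>44$ TeV for realistic
ones. We also bound the neutralino mass splitting and the cross section that
governs solar capture on hydrogen.
\end{abstract}

\tableofcontents

\section{Introduction}

The lightest neutralino $\chi$ of a supersymmetric (SUSY) theory is a natural
candidate for cold dark matter. It can be sought through nuclear recoils and
through neutrinos from its annihilation in the Sun \cite{JKG}. Both rates
depend on gaugino--higgsino mixing, so they carry information on how
supersymmetry is broken.

Bin\'etruy, Mambrini and Nezri \cite{BMN} examined this connection for
orbifolds of the weakly coupled heterotic string, using the one-loop soft terms
of \cite{BGN}. Their scans gave very low rates when the moduli dominate SUSY
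breaking. When the dilaton dominates, they gave a mixed neutralino lighter than
$1500$ GeV with high rates. Kaufman, Nelson and Gaillard \cite{KNG} rescanned
the dilaton case for $m_{3/2}\le10$ TeV after the Higgs discovery. They were
left with higgsino-rich states between $300$ and $700$ GeV.

A scan does not show how small a rate can be, because the Higgs coupling has
zeros. These blind spots are classified for real parameters in
\cite{CHPR,HKSW}, and for a single singlet with a CP phase in \cite{Abe}. The
work closest to ours is that of Martin \cite{Martin}. For real parameters and
at leading order in $m_Z$, he showed that a lightest higgsino has no blind spot
when $\tan\beta>1$. For two fixed ratios $M_1/M_2$, he turned the LZ limit
\cite{LZ} into numerical bounds on gaugino masses and mass splittings. Further
numerical exclusions of mixed or light higgsinos appear in \cite{BOS,BBS}.
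Opposite signs of $M_1$ and $M_2$ strongly suppress the coupling
\cite{Martin}. They have recently been used \cite{DW,CKK,JT} to obtain the
small splitting suggested by a high-energy LZ event \cite{LZ26}.

In what follows we determine how far the coupling can be suppressed, with no
expansion in $m_Z$ and no restriction on the ratio or phases of $M_1$ and $M_2$
(Theorem 1). The same method bounds the mass splitting (Theorem 2). We are not
aware of earlier versions of these inequalities. We then show that moduli
dominated gaugino masses attain the lowest floor, and obtain a closed formula
for the dilaton floor (Theorem 3). We treat $\mu$ as free. The bounds therefore
hold whatever value electroweak symmetry breaking gives it, and do not inherit
the sensitivity of the focus point region to the input parameters.

\section{Theoretical framework}

\subsection{Gaugino masses at one loop}

We need only the gaugino masses. Let $n_a=16\pi^2b_a=(-33/5,-1,3)$ be the
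beta-function coefficients of the minimal supersymmetric model, with
$g_1^2=\frac53g'^2$. Both scenarios lead to the mirage pattern \cite{CN}
\begin{equation}
M_a=\frac{g_a^2}{16\pi^2}\,\hat m\,(\nu-n_a).
\label{mirage}
\end{equation}
Since $M_a/g_a^2$ does not run at one loop, we use this relation at low energy
and neglect thresholds. With $m_Z^2=(g'^2+g_2^2)v^2/4$ and $v=246.2$ GeV, the
gauge couplings cancel in the combination
\begin{equation}
m_Z^2\Big(\frac{s_W^2}{M_1}+\frac{c_W^2}{M_2}\Big)
=\frac{4\pi^2v^2}{\hat m}\,\varphi(\nu),\qquad
\varphi(\nu)=\frac{3/5}{\nu+33/5}+\frac1{\nu+1}.
\label{phi}
\end{equation}
The only zero of $\varphi$ is at $\nu=-9/2$.

\subsection{The moduli dominated scenario}

Put $\kappa=G_2(T,\overline T)F^T/m_{3/2}$. The gaugino masses of
\cite{BGN,BMN} take the form (\ref{mirage}) with
\begin{equation}
\hat m=(1-\kappa)\,m_{3/2},\qquad \nu=\frac{\kappa\,\delta_\GS}{1-\kappa},
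\end{equation}
where $\delta_\GS\le0$ is the Green--Schwarz coefficient. As the modulus moves
from $t=1$ to $t\simeq0.523$, $\kappa$ goes from $0$ to $1$ \cite{BMN}. For
$\delta_\GS<0$, every negative $\nu$ therefore occurs. On the interval
$-33/5<\nu<-1$, the ratio $M_1/M_2$ takes every negative value.

\subsection{The dilaton dominated scenario}

Let $n_+=16\pi^2b_+$ be the coefficient of the leading condensing group. One
has $n_+\le90$, and realistic hidden sectors have $n_+\lesssim36$ \cite{KNG}.
For $g_{\rm STR}^2=1/2$, the soft terms of \cite{BMN,KNG} give
\begin{equation}
M_a=\frac{g_a^2m_{3/2}}{16\pi^2}
\Big[\nu\big(1+\tfrac12b_a'\big)-n_a\Big],\qquad
\nu=\frac{n_+}{1+n_+/96\pi^2}>0,
\end{equation}
with $16\pi^2b'_{1,2}=(-33/5,-5)$. Thus $M_1$ and $M_2$ are positive and
slightly smaller than (\ref{mirage}) with $\hat m=m_{3/2}$. Hence
\begin{equation}
\frac1{M_{\rm eff}}\equiv\frac{s_W^2}{|M_1|}+\frac{c_W^2}{|M_2|}
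\ \ge\ \frac{4\pi^2v^2}{m_Z^2}\,\frac{\varphi(\nu)}{m_{3/2}}.
\label{Meff}
\end{equation}
The scalar masses are of order $m_{3/2}$.

\section{Supersymmetric dark matter phenomenology}

\subsection{Neutralino composition}

In the basis $(\tilde B,\tilde W^3,\tilde H_1^0,\tilde H_2^0)$ the mass matrix is
\begin{equation}
{\cal M}_N=\begin{pmatrix}{\rm diag}(M_1,M_2)&m_Z\,e\,h^T\\
m_Z\,h\,e^T&B\end{pmatrix},\qquad
B=\begin{pmatrix}0&-\mu\\-\mu&0\end{pmatrix},
\end{equation}
with $e=(-s_W,c_W)^T$ and $h=(\cos\beta,-\sin\beta)^T$. We rephase the fields so
that $\mu>0$, leaving $M_1$ and $M_2$ complex. The usual case of negative $\mu$
then corresponds to $M_1,M_2<0$. We assume $\tan\beta>1$ and write
$s=\sin2\beta$ and $c=|\cos2\beta|>0$. The masses are
$m\equiv m_\chi\le m_2\le m_3\le m_4$.

Split $\psi\in\mathbb C^4$ into a gaugino part $x$ and a higgsino part $q$.
With $h'=(\sin\beta,\cos\beta)^T$, define $\zeta=e^Tx$, $\eta=h^Tq$ and
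$\tau=h'^Tq$. On $\mathbb C^4\simeq\mathbb R^8$ consider the real quadratic form
\begin{equation}
Q(\psi)=\re\psi^T{\cal M}_N\psi
=\re\Big[\sum_aM_ax_a^2+2m_Z\zeta\eta+s\mu(\eta^2-\tau^2)+2c\mu\,\eta\tau\Big].
\end{equation}
By the Takagi factorization, its eigenvalues are plus and minus the four
masses. The lightest neutralino is a unit vector with
${\cal M}_N\psi=m\bar\psi$. Its higgsino fraction is $f=|q|^2$.

We first note that
\begin{equation}
\Delta\equiv\mu^2-m^2>0 .
\end{equation}
Indeed, $\psi_0=(0,h')$ has $|{\cal M}_N\psi_0|=\mu$, so $m\le\mu$. Equality
would make $\psi_0$ an eigenvector of ${\cal M}_N^\dagger{\cal M}_N$. This is
impossible, because ${\cal M}_N^\dagger{\cal M}_N\psi_0$ has the nonzero
gaugino part $m_Zc\mu\,e$.

Since $B^2=\mu^2$, the higgsino rows of the eigenvalue equation give
$q=-m_Z(Bh\,\zeta+mh\,\bar\zeta)/\Delta$, that is,
\begin{equation}
\eta=-\frac{m_Z}{\Delta}(s\mu\,\zeta+m\bar\zeta),\qquad
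\tau=-\frac{m_Z}{\Delta}\,c\mu\,\zeta .
\label{eta}
\end{equation}
If $m<|M_1|,|M_2|$, the gaugino rows give $x=x(\eta)$, where
\begin{equation}
x_a(\eta)=-m_Ze_a\,\frac{\overline M_a\eta+m\bar\eta}{|M_a|^2-m^2}.
\label{xa}
\end{equation}
These are the familiar eigenvector relations, with the phases kept. Put
$\zeta^2=|\zeta|^2e^{i\theta}$ and $u=m+s\mu\cos\theta$. Then (\ref{eta}) gives
\begin{equation}
f=m_Z^2|\zeta|^2\,\frac{\Delta+2mu}{\Delta^2}.
\label{f}
\end{equation}
Using $|\zeta|^2\le1-f$ and $\Delta+2mu\le(\mu+m)^2$, we obtain
\begin{equation}
\frac f{1-f}\le\frac{m_Z^2}{(\mu-m)^2}.
\label{mum}
\end{equation}
When (\ref{xa}) applies, $|\eta|^2\le f$ also gives
\begin{equation}
\frac{1-f}f\le\epsilon^2\equiv m_Z^2\sum_a\frac{e_a^2}{(|M_a|-m)^2}.
\label{eps}
\end{equation}

\subsection{Direct detection}

The Higgs coupling is the derivative of the mass with respect to $v$
\cite{CHPR}. We measure it by
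\begin{equation}
D\equiv-v\frac{\partial m}{\partial v}=-2m_Z\re(\zeta\eta)
=\frac{2m_Z^2|\zeta|^2u}{\Delta}=\frac{2f\,u\,\Delta}{\Delta+2mu}.
\label{D}
\end{equation}
The first equality is first-order perturbation theory in $v$, and the others
follow from (\ref{eta}) and (\ref{f}). If $m$ is degenerate, we define $D$ as
$-2m_Z\re(\zeta\eta)$ for each eigenvector. For $m\gg m_p$, light Higgs
exchange gives \cite{JKG}
\begin{equation}
\sigma^{scal}_{\chi-p}=\frac{m_p^4f_N^2D^2}{\pi v^4m_h^4}
=8.4\times10^{-48}\,{\rm cm}^2\,\Big(\frac D{\rm GeV}\Big)^2,
\label{sig}
\end{equation}
where we take $f_N=0.28$ and $m_h=125.1$ GeV.

\medskip\noindent
{\bf Theorem 1 (the floor).} {\it Let $M_1,M_2$ be any complex numbers, and
suppose that $u_0\equiv m-s\mu>0$. Then $m<|M_1|,|M_2|$. Define
\begin{equation}
R=\sum_a\frac{e_a^2}{|M_a|^2-m^2},\qquad
P=\sum_a\frac{e_a^2\,\overline M_a}{|M_a|^2-m^2},
\end{equation}
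and put $y=m_Z^2(mR+|P|)$ and $Y=\max\{y,\ m_Z^2R\,(m+s\mu)\}$. Then
$\Delta\ge u_0Y$ and
\begin{equation}
D\ \ge\ \frac{2f\,u_0\,Y}{2m+Y}\ >\ 0 .
\label{floor}
\end{equation}
The first inequality in (\ref{floor}) is an equality whenever $M_1,M_2$ are
real and $P<-s\mu R$.}

\medskip\noindent
{\it Proof.} Because $m$ is the lightest mass, the form $Q-m|\psi|^2$ has
exactly four negative eigenvalues. We count them by completing squares, using
Sylvester's law of inertia.

For $\lambda>s\mu$, the form
$\re[s\mu(\eta^2-\tau^2)+2c\mu\eta\tau]-\lambda(|\eta|^2+|\tau|^2)$ is strictly
concave in $\tau$. Its maximum over $\tau$ is
\begin{equation}
K_\lambda(\eta)=(\mu^2-\lambda^2)
\Big[\frac{(\re\eta)^2}{\lambda+s\mu}+\frac{(\im\eta)^2}{\lambda-s\mu}\Big].
\label{K}
\end{equation}
Take $\lambda=m$. The variable $\tau$ supplies two negative directions, so
\begin{equation}
F(x,\eta)=\Gamma(x)+2m_Z\re(\zeta\eta)+K_m(\eta),\qquad
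\Gamma(x)=\sum_a\big[\re(M_ax_a^2)-m|x_a|^2\big],
\end{equation}
has exactly two.

Suppose $|M_1|\le m$. Let $x_1$ be arbitrary, and restrict $x_2$ to a real line
on which $M_2x_2^2\le0$. On this three-dimensional space $\Gamma\le0$, and
$\Gamma$ and $\zeta$ vanish together only at $x=0$. Setting
$\eta=-\rho\bar\zeta$ gives
$F=\Gamma-2\rho m_Z|\zeta|^2+\rho^2K_m(\bar\zeta)$. For small $\rho>0$ this is
negative definite, a contradiction. So $|M_1|>m$, and in the same way
$|M_2|>m$.

It follows that $\Gamma$ is nondegenerate with two negative directions.
Completing the square in $x$ gives
\begin{equation}
F=\Gamma\big(x-x(\eta)\big)+K_m(\eta)-m_Z^2\,{\cal G}(\eta),\qquad
{\cal G}(\eta)=mR|\eta|^2+\re(P\eta^2).
\label{F}
\end{equation}
No negative direction is left for $\eta$, so
\begin{equation}
K_m-m_Z^2\,{\cal G}\ \ge\ 0
\label{key}
\end{equation}
as a form on $\mathbb R^2$. The largest eigenvalues of $K_m$ and
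$m_Z^2{\cal G}$ are $\Delta/u_0$ and $y$. Their traces are
$2m\Delta/[u_0(m+s\mu)]$ and $2m_Z^2mR$. Comparing the largest eigenvalues, and
then the traces, gives $\Delta\ge u_0Y$.

If $\zeta=0$, then (\ref{eta}) and (\ref{xa}) give $\psi=0$. Hence $\zeta$,
$\eta$ and $f$ are nonzero. The last expression in (\ref{D}) increases with
$\Delta$ and with $u$. Inserting $\Delta\ge u_0Y$ and $u\ge u_0$ proves
(\ref{floor}).

Finally, the $\eta$ of the eigenvector is a null vector of (\ref{key}). For
real $M_a$ that form equals $k_+(\re\eta)^2+k_-(\im\eta)^2$, with
\begin{equation}
k_\pm=\frac{\Delta}{m\pm s\mu}-m_Z^2(mR\pm P).
\label{kpm}
\end{equation}
These satisfy $(m+s\mu)k_+-u_0k_-=-2m_Z^2m(P+s\mu R)$. If $P<-s\mu R$, then
$k_+>0$, so $\eta$ is imaginary and $k_-=0$. By (\ref{eta}), $\zeta$ is
imaginary too. Thus $u=u_0$ and $\Delta=u_0y=u_0Y$, which gives equality.
\hfill$\square$

\medskip
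The hypothesis cannot be relaxed, since the bino blind spot $M_1=-s\mu$ of
\cite{CHPR} has $m=s\mu$ and $D=0$. The CP-violating blind spots of \cite{Abe}
also satisfy $m\le s\mu$. The hypothesis is automatic if
$\mu\le|M_1|,|M_2|$ and $(1-s)\mu>m_Z$, because then $m\ge\mu-m_Z$ by Weyl's
inequality.

Equations (\ref{mum}) and (\ref{eps}) give $f\ge1/(1+\epsilon^2)$ and
$m<\mu\le m+\epsilon m_Z$. The floor can therefore be evaluated from $m$,
$M_1$, $M_2$ and $\tan\beta$ alone. At leading order in $m_Z$ it reads
\begin{equation}
D\ \gtrsim\ m_Z^2\,\max\big\{(1-\sin2\beta)(mR+|P|),\ \ mR\cos^22\beta\big\}.
\label{lead}
\end{equation}
Bino and wino can cancel in $P$, but they cannot cancel in $R$.

A small coupling also forces the second neutralino to be close in mass.

\medskip\noindent
{\bf Theorem 2 (the splitting).} {\it Let $M_1,M_2$ be any complex numbers, and
suppose that $u_0>0$ and $D<2fu_0$. Put
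\begin{equation}
\overline Y=\frac{2mD}{2fu_0-D},\qquad
w=\frac{m_Z^2\,\overline Y}{m_Z^2+2m\overline Y},
\end{equation}
and let $\lambda>\mu$ solve $\lambda^2-\mu^2=w(\lambda+s\mu)$. Then
$\mu^2\le m^2+u_0\overline Y$ and $m_2\le\lambda$.}

\medskip\noindent
{\it Proof.} By (\ref{D}), $m/\Delta=f/D-1/(2u)\ge f/D-1/(2u_0)$. This says
$\Delta\le u_0\overline Y$. Theorem 1 then gives $y\le\overline Y$.

The Cauchy--Schwarz inequality and $\sum_ae_a^2=1$ give $|P|^2\le R(1+m^2R)$.
This is equivalent to
\[
m_Z^2(|P|-mR)\le\frac{m_Z^2\,y}{m_Z^2+2my}.
\]
The right side is at most $w$, so $-m_Z^2{\cal G}(\eta)\le w|\eta|^2$.

Consider the vectors $\psi=(x(\eta)+x',q)$, where $q$ is arbitrary and $x'$
lies in a real plane on which $\Gamma\le0$. They form a six-dimensional space.
On it, using $\lambda>m$, (\ref{K}) and the square completed in (\ref{F}),
\[
Q-\lambda|\psi|^2\le\Gamma(x')-m_Z^2{\cal G}(\eta)+K_\lambda(\eta)
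\le\Big(w-\frac{\lambda^2-\mu^2}{\lambda+s\mu}\Big)|\eta|^2=0 .
\]
The sixth lowest eigenvalue of $Q$ is $m_2$. The min--max principle gives
$m_2\le\lambda$. \hfill$\square$

\subsection{Neutrino indirect detection}

Capture on solar hydrogen through $Z$ exchange is governed by
$X=|q_1|^2-|q_2|^2$. The cross section is \cite{JKG}
\begin{equation}
\sigma^{spin}_{\chi-p}=\frac{3G_F^2m_p^2}{2\pi}\,a_p^2X^2
=4.1\times10^{-38}\,{\rm cm}^2\ X^2,
\label{spin}
\end{equation}
where $a_p\simeq1.35$ is the up minus down minus strange contribution to the
proton spin. Substituting (\ref{eta}) in
$X=-c(|\eta|^2-|\tau|^2)+2s\,\re(\eta\bar\tau)$ gives
$X=m_Z^2c|\zeta|^2/\Delta$. For $u_0>0$ it follows that
\begin{equation}
X=\frac{cD}{2u}\le\frac{cD}{2u_0}.
\label{X}
\end{equation}
A limit on spin-independent scattering therefore limits this capture channel,
for any phases. Inelastic capture matters only for splittings below about an
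MeV \cite{PR}, and we do not consider it.

\subsection{Tools and experimental constraints}
\label{sec:constraints}

All numbers below come from evaluating the closed formulas with
$m_Z=91.19$ GeV and $s_W^2=0.231$.

\medskip\noindent{\bf Direct detection limit:}
Let $\xi$ be the neutralino fraction of the dark matter. For heavy particles we
use the LZ limit \cite{LZ} in the approximate form given in \cite{Martin},
$\xi\sigma^{scal}_{\chi-p}<3\times10^{-47}\,{\rm cm}^2\,(m/{\rm TeV})$. With
(\ref{sig}), this becomes
\begin{equation}
|D|<1.9\GeV\ \Big(\frac{m}{\xi\TeV}\Big)^{1/2}.
\label{LZ}
\end{equation}

\noindent{\bf Relic density:}
We keep $\xi$ as an input and assume no particular cosmological history. Our
reference point is the thermal higgsino, which has $\xi=1$ at
$m\simeq1.1$ TeV \cite{Martin}.

\medskip\noindent{\bf Heavy scalars:}
We neglect squark and heavy Higgs exchange. The latter can create further blind
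spots \cite{HW}, but its size is easily bounded. In the alignment limit it adds
$\varrho\,\partial m/\partial\beta$ to $D$, with
$|\varrho|\le(m_h/m_H)^2\tan\beta$. By (\ref{eta}),
$|\partial m/\partial\beta|=2m_Z|\re\zeta\tau|\le D\mu/u_0$. For a nearly pure
higgsino with $m_H\ge10$ TeV and $2\le\tan\beta\le50$, the change is below
$1\%$.

\medskip\noindent{\bf Loops:}
The theorems concern tree-level couplings. For a pure higgsino, electroweak
loops alone give $\sigma^{scal}_{\chi-p}\lesssim10^{-48}\,{\rm cm}^2$
\cite{HS}, the equivalent of $0.35$ GeV in $D$. Loops can cancel a small tree
amplitude, especially near a squark threshold \cite{Bisal}. To allow for a
shift of size $\delta$, one adds $\delta$ to the right side of (\ref{LZ}).

\section{The Models}

\subsection{The moduli-dominated case}

Equation (\ref{D}) and the formula for $X$ give the ceilings
\begin{equation}
|D|\le\frac{2m_Z^2(m+s\mu)}{\mu^2-m^2},\qquad
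X\le\frac{m_Z^2\,c}{\mu^2-m^2}.
\end{equation}
Both couplings are thus small when $\mu$ is large, as for the gaugino-like
states of \cite{BMN}. We now show that, for a higgsino too, moduli dominated
gaugino masses give the lowest coupling that Theorem 1 allows.

Fix any $m>0$, $R>0$ and $\tan\beta>1$, and choose
\begin{equation}
\mu^2=m^2\,\frac{1+m_Z^2R}{1+s^2m_Z^2R}.
\end{equation}
Then $s\mu<m<\mu$ and $\Delta=m_Z^2R\,(m^2-s^2\mu^2)$. Take $M_1>m$ and
$M_2<-m$, and write $r_a=1/(M_a^2-m^2)$. Along the segment
$s_W^2r_1+c_W^2r_2=R$,
\[
P=s_W^2\sqrt{r_1+m^2r_1^2}-c_W^2\sqrt{r_2+m^2r_2^2}
\]
varies continuously from above $mR$ to below $-mR$. At some interior point,
therefore, $P=-s\mu R$.

At that point $k_+=k_-=0$ in (\ref{kpm}). By (\ref{F}), $Q-m|\psi|^2$ has four
negative and two null directions. So $m$ is the lightest mass, and it is doubly
degenerate. The state with imaginary $\eta$ has $u=u_0$, and hence
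\begin{equation}
D=\frac{2f\,m_Z^2R\,(m^2-s^2\mu^2)}{2m+m_Z^2R\,(m+s\mu)}.
\label{abs}
\end{equation}
This saturates the part of (\ref{floor}) that is independent of $P$. Lowering
$P$ slightly, and solving $k_-=0$ for $\mu$, makes this state the unique
lightest one. Thus (\ref{abs}) is also a limit of nondegenerate models.

By Section 2.2, the required $M_1$ and $M_2$ occur for every $\delta_\GS<0$, up
to an overall sign that can be absorbed in $\mu$. For heavy gauginos, the
required $\nu$ tends to the zero $-9/2$ of $\varphi$. This is the cancellation
$M_1/g_1^2=-\frac35M_2/g_2^2$ used in \cite{DW,JT}, and Theorem 1 gives the
elastic coupling that must remain there. We do not claim that electroweak
symmetry breaking selects this value of $\mu$ in the moduli scenario.

Theorem 2 applies on this branch as on any other. Take $m=1.1$ TeV, $\xi=1$,
$\tan\beta\ge2$ and $f\ge0.9$. Then (\ref{LZ}) gives $D<2$ GeV, and (\ref{mum})
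gives $u_0>195$ GeV. It follows that $u_0\overline Y<2460\GeV^2$ and
$w<2.91$ GeV. Since $\lambda\le\mu+w$, we have $\lambda+s\mu<1986$ GeV, and so
\begin{equation}
m_2-m\le\frac{u_0\overline Y+w(\lambda+s\mu)}{2m}<3.8\GeV .
\end{equation}
The bound of a few GeV that Martin found for two gaugino mass ratios
\cite{Martin} thus holds for all ratios and phases.

\subsection{The dilaton-dominated case}

Here $M_1$ and $M_2$ have a common phase, so nothing cancels in $P$. The floor
(\ref{lead}) is of order $(1-s)m_Z^2/M_{\rm eff}$ or larger, for any phase of
$\mu$. For real $\mu$ of either sign, which we assume from now on, we can
eliminate both $f$ and $\mu$.

\medskip\noindent
{\bf Theorem 3 (the dilaton floor).} {\it Let $M_1,M_2$ be real and of the same
sign, and let $m>s\mu$. Put
\begin{equation}
A(y)=\frac1{(1-s)y}+\frac{1+s}{2(1-s)m}+\frac{s\,y}{4(1-s)m^2}.
\end{equation}
Then
\begin{equation}
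y=m_Z^2\sum_a\frac{e_a^2}{|M_a|-m}\ \ge\ \frac{m_Z^2}{M_{\rm eff}-m},
\label{y}
\end{equation}
and
\begin{equation}
\frac1D\le A(y)+\frac{y}{2m_Z^2s_W^2},\qquad
1-f\le\frac{D\,y}{2m_Z^2s_W^2},\qquad
\frac f{1-f}\le\frac{2m_Z^2A(y)}{y}.
\label{dil}
\end{equation}}

\noindent
{\it Proof.} The equality in (\ref{y}) follows from the definition of $y$. The
inequality is Jensen's, applied to the convex function $r\mapsto r/(1-mr)$ at
$r=1/|M_a|$.

Since $|P|>mR$, one of the coefficients (\ref{kpm}) is strictly positive, and
the other must vanish. So $\eta$ is real if $M_a>0$ and imaginary if $M_a<0$.
Correspondingly $u=m\pm s\mu$, and in both cases $\Delta=yu$. Equation
(\ref{xa}) now gives $|x_a|=m_Z|e_a\eta|/(|M_a|-m)$ and $D=2y|\eta|^2$. Hence
$1-f=\epsilon^2D/(2y)$.

For positive numbers $p_a$ one has
\[
\Big(\sum_ae_a^2p_a\Big)^2\le\sum_ae_a^2p_a^2
\le\frac1{s_W^2}\Big(\sum_ae_a^2p_a\Big)^2 .
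\]
The first step is Cauchy--Schwarz, and the second uses $e_a^2\ge s_W^2$. With
$p_a=1/(|M_a|-m)$ we obtain
\begin{equation}
\frac{Dy}{2m_Z^2}\le1-f\le\frac{Dy}{2m_Z^2s_W^2}.
\label{g}
\end{equation}
Next, $\mu\le m+\Delta/(2m)$ and $u\ge m-s\mu$ imply
$u\ge(1-s)m-syu/(2m)$. Therefore
\begin{equation}
u\ge\frac{2(1-s)m^2}{2m+sy},\qquad f=D\,\frac{y+2m}{2yu}\le D\,A(y),
\label{u}
\end{equation}
where the expression for $f$ comes from (\ref{D}). Adding the upper bounds on
$f$ and $1-f$ gives the first inequality in (\ref{dil}). The other two follow
from (\ref{g}) and (\ref{u}). \hfill$\square$

\medskip
The function $A$ is convex in $y$, increases with $s$ and decreases with $m$.
The ratio $A(y)/y$ decreases with $y$. To exclude an interval of $y$, it is
therefore enough to check its endpoints, at the smallest $m$ and $\tan\beta$.

\medskip\noindent{\bf The mixed region:}
Take $\tan\beta\ge5$, so that $s\le5/13$, and $m\ge300$ GeV. If $m\le s\mu$,
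then $\mu-m\ge480$ GeV, and (\ref{mum}) gives $f<0.04$. Otherwise Theorem 3
applies and gives, in GeV units,
\begin{equation}
\frac1D\le\frac{1.625}y+0.00375+2.63\times10^{-4}\,y .
\label{num}
\end{equation}
For $\xi=1$ and $m\le1500$ GeV, the limit (\ref{LZ}) requires $D<2.4$ GeV. The
right side of (\ref{num}) is below $1/2.4$ at $y=4$ and at $y=1500$, so the
whole interval between them is excluded. For $y<4$ GeV, (\ref{dil}) gives
$1-f<0.003$. For $y>1500$ GeV, it gives $f/(1-f)<0.083$. We conclude that
\begin{equation}
f<0.08\qquad\text{or}\qquad f>0.997,
\label{gap}
\end{equation}
for every $b_+$, every $m_{3/2}$ and both signs of $\mu$. In this mass range,
the well-mixed states behind the high rates of \cite{BMN} cannot be the dark
matter.

\medskip\noindent{\bf The gravitino mass:}
Take $m=1.1$ TeV, $\xi=1$, $\tan\beta\ge2$ and $f\ge0.1$. Then (\ref{mum})
gives $m>s\mu$, and the last inequality of (\ref{dil}) gives $y<1800$ GeV. With
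$D<2$ GeV, the first inequality excludes $y_1\le y\le1800$ GeV, where $y_1$ is
listed in Table~\ref{tab}. Thus $y<y_1$. Combining (\ref{Meff}) and (\ref{y}),
and using $4\pi^2v^2/m_Z^2>287$, we find
\begin{equation}
M_{\rm eff}>m+\frac{m_Z^2}{y_1},\qquad
m_{3/2}>287\,\varphi(\nu)\Big(m+\frac{m_Z^2}{y_1}\Big).
\label{m32}
\end{equation}

\begin{table}[h]
\centering
\begin{tabular}{c|cc|cccc}
 & & &\multicolumn{4}{c}{lower bound on $m_{3/2}$ (TeV)}\\
$\tan\beta$ & $y_1$ (GeV) & $M_{\rm eff}$ (TeV)
 & $n_+\le9$ & $n_+\le18$ & $n_+\le36$ & $n_+\le90$\\ \hline
$\ge2$  & $10.2$ & $>1.91$ & $76$  & $42$ & $23$ & $10$\\
$\ge5$  & $3.3$  & $>3.61$ & $144$ & $81$ & $44$ & $19$\\
$\ge10$ & $2.51$ & $>4.41$ & $176$ & $99$ & $53$ & $23$
\end{tabular}
\caption{{\bf Bounds on the dilaton parameter space} from (\ref{m32}), for a
$1.1$ TeV neutralino with $f\ge0.1$ that makes up all the dark matter. The
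inputs are those of Section~\ref{sec:constraints}. Allowing a loop shift
$\delta=0.35$ GeV lowers the bounds by at most $12\%$.}
\label{tab}
\end{table}

At tree level, a thermal higgsino thus lies outside the range
$m_{3/2}\le10$ TeV of \cite{KNG}, even for a hidden $E_8$.

Lighter higgsino-rich states inside that range are also constrained. Take
$m_{3/2}\le10$ TeV, $n_+\le36$, $\tan\beta\ge5$, $300\le m/{\rm GeV}\le700$ and
$f\ge0.3$. Equation (\ref{Meff}) gives $M_{\rm eff}<819$ GeV, so $y>16$ GeV by
(\ref{y}). The last inequality of (\ref{dil}) gives $y<350$ GeV. On this
interval (\ref{num}) implies $D>9$ GeV, and (\ref{LZ}) then requires
$\xi<0.032$. Such states can supply at most about $3\%$ of the dark matter.

\medskip\noindent{\bf Neutrinos from the Sun:}
On the higgsino branch of (\ref{gap}) we have $y<4$ GeV, so (\ref{u}) gives
$u>(1-s)m/1.003$. Also $c/(1-s)\le3/2$ for $\tan\beta\ge5$. Equation (\ref{X})
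then yields $X<0.753\,D/m$. With (\ref{spin}) and (\ref{LZ}),
\begin{equation}
\sigma^{spin}_{\chi-p}<9\times10^{-44}\,{\rm cm}^2\ \frac{\rm TeV}{m}.
\end{equation}
The large $Z$ coupling that produced the muon fluxes of \cite{BMN} is not
available on this branch.

\section{Conclusion}

For $\tan\beta>1$, the tree-level Higgs coupling of the lightest neutralino
cannot vanish when $m_\chi>|\mu|\sin2\beta$, whatever the gaugino masses and
phases. It obeys the floor (\ref{floor}), which is attained.

This gives an exact form to the contrast between the two heterotic scenarios
found in \cite{BMN}. Dilaton domination has $\nu>0$, where the bino and wino
contributions add. Moduli domination reaches $\nu=-9/2$, where they cancel and
the floor drops by a further factor of order $m_\chi/M$. In the dilaton case,
present data leave only the two branches (\ref{gap}), and a thermal higgsino
needs the gravitino masses of Table~\ref{tab}.

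We have not computed relic densities or imposed the Higgs mass and electroweak
symmetry breaking. Those conditions can only remove further points. They are
needed to decide whether the gaugino branch, or the higgsino branch at large
$m_{3/2}$, is realized. Extending the floor beyond tree level also remains
open, and will matter as experiments approach the neutrino background.

\begin{thebibliography}{99}
\bibitem{JKG} G.~Jungman, M.~Kamionkowski and K.~Griest,
Phys.\ Rept.\ {\bf 267} (1996) 195.
\bibitem{BMN} P.~Bin\'etruy, Y.~Mambrini and E.~Nezri, hep-ph/0312155.
\bibitem{BGN} P.~Bin\'etruy, M.~K.~Gaillard and B.~D.~Nelson,
Nucl.\ Phys.\ B {\bf 604} (2001) 32.
\bibitem{KNG} B.~L.~Kaufman, B.~D.~Nelson and M.~K.~Gaillard, arXiv:1303.6575.
\bibitem{CHPR} C.~Cheung, L.~J.~Hall, D.~Pinner and J.~T.~Ruderman,
arXiv:1211.4873.
\bibitem{HKSW} T.~Han, F.~Kling, S.~Su and Y.~Wu, arXiv:1612.02387.
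\bibitem{Abe} T.~Abe, arXiv:1702.07236.
\bibitem{Martin} S.~P.~Martin, arXiv:2412.08958.
\bibitem{LZ} J.~Aalbers et al.\ (LZ), Phys.\ Rev.\ Lett.\ {\bf 135} (2025)
011802, arXiv:2410.17036.
\bibitem{BOS} M.~Badziak, M.~Olechowski and P.~Szczerbiak, arXiv:1701.05869.
\bibitem{BBS} H.~Baer, V.~Barger and D.~Sengupta, arXiv:2607.05648.
\bibitem{DW} X.~Du and F.~Wang, arXiv:2609.04163.
\bibitem{CKK} K.~Cheung, S.~K.~Kang and R.~Kumar, arXiv:2609.08712.
\bibitem{JT} K.~S.~Jeong and F.~Takahashi, arXiv:2610.05893.
\bibitem{LZ26} LZ Collaboration, arXiv:2609.02823.
\bibitem{CN} K.~Choi and H.~P.~Nilles, hep-ph/0702146.
\bibitem{PR} M.~Pospelov and H.~Ramani, arXiv:2609.02775.
\bibitem{HW} P.~Huang and C.~E.~M.~Wagner, arXiv:1404.0392.
\bibitem{HS} R.~J.~Hill and M.~P.~Solon, arXiv:1309.4092.
\bibitem{Bisal} S.~Bisal, A.~Chatterjee, D.~Das, S.~A.~Pasha and R.~Puri,
arXiv:2607.20588.
\end{thebibliography}

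\end{document}
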